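\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}
\newtheorem{THM}{Theorem}

\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\m{{\mathbf{m}}}
\def\cH{{\mathcal H}}
\def\spn{\textsf{span}}
\def\rank{\textsf{rank}}

\begin{document}

\title{On ordinary curves of arbitrary degree:\\ a proof of the Wiseman--Wilson conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Sylvester--Gallai theorem for real plane curves of every degree. If a finite set $V\subset\R^2$ lies on no curve of degree $d$, then some curve of degree $d$ passes through exactly $d(d+3)/2$ points of $V$ and is determined by them. This was conjectured by Wiseman and Wilson \cite{WW88} in 1988. It was known for lines and conics, and for cubics when $V$ is sufficiently large \cite{CZ22}. We also show that a finite subset of $\R^3$ that lies on no plane and no sphere determines a sphere through exactly four of its points.

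The proof resembles the scheme of Dvir and Gopi \cite{DG15}, in which local linear dependencies among the Veronese images of the points force all the images into one hyperplane. Our argument rests on two new statements. The first is that any two minimal dependencies among the Veronese images of planar points have intersecting spans. The second is that every real vector configuration with this property has a spanned hyperplane whose vectors are linearly independent.
\end{abstract}

\section{Introduction}

Two points determine a line. The Sylvester--Gallai theorem says that a finite real point set cannot have a third point on each of the lines it determines, unless it is collinear.

\begin{thm}[\cite{Gal44}]\label{thm-SG}
If a finite set $V\subset\R^2$ is not contained in a line, then some line contains exactly two points of $V$.
\end{thm}

Such a line is called {\em ordinary}. Kelly and Moser \cite{KM58} showed that the number of ordinary lines is at least linear in $|V|$, and Green and Tao \cite{GT13} found the exact minimum for large sets. In this work we replace lines by algebraic curves.

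By a {\em curve of degree $d$} we mean the zero set of a non-zero polynomial in $\R[x,y]$ of degree at most $d$. Reducible curves are allowed. These polynomials have $\binom{d+2}{2}$ coefficients, so it takes $d(d+3)/2$ points to determine a curve.

\begin{define}[Ordinary curve]
Let $V\subset\R^2$ be finite and let $f\ne0$ be a polynomial of degree at most $d$. The curve $f=0$ is an {\em ordinary curve of degree $d$} for $V$ if it contains exactly $d(d+3)/2$ points of $V$, and every polynomial of degree at most $d$ that vanishes on these points is a scalar multiple of $f$.
\end{define}

The second requirement forces the degree of $f$ to be exactly $d$. Wiseman and Wilson proved the analogue of Theorem~\ref{thm-SG} for conics and proposed the general case.

\begin{conjecture}[\cite{WW88}]\label{conj-WW}
For every $d\ge1$, a finite set $V\subset\R^2$ that is not contained in a curve of degree $d$ has an ordinary curve of degree $d$.
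\end{conjecture}

Cohen and de Zeeuw \cite{CZ22} settled the case $d=3$ for sufficiently large sets. To our knowledge, no case with $d\ge4$ was known, even for large sets. We prove the conjecture in full.

\begin{THM}\label{thm-curves}
Let $d\ge1$ and let $V\subset\R^2$ be a set of $n$ points that is not contained in a curve of degree $d$. Then $V$ has an ordinary curve of degree $d$. In fact, it has at least $c_d\cdot n$ of them, where $c_d=2^{-\binom{d+2}{2}}$.
\end{THM}

The theorem makes no assumption on the size of $V$ or on general position. It is special to the real plane. Over $\C$ it fails for $d=1$, as the nine inflection points of a smooth cubic show, and its analogue for surfaces in $\R^3$ fails for every $d$ (see Appendix~\ref{sec-limits}). We do not claim that the count $c_d\cdot n$ is optimal. For $d\ge2$ we expect the right order to be $n^d$.

\paragraph*{Ordinary hyperplanes}
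Most of the geometry in the proof is contained in a statement about arbitrary vector configurations. Let $U$ be a finite set of vectors spanning $\R^m$. A linear hyperplane is {\em ordinary} for $U$ if it contains exactly $m-1$ vectors of $U$ and is spanned by them. Motzkin \cite{Mot51} observed that ordinary hyperplanes need not exist when $m\ge4$. If we place three points on each of two skew lines in projective $3$-space, then every plane they span contains four of them.

A {\em circuit} of $U$ is a minimal linearly dependent subset, and two circuits are {\em skew} if their spans meet only at the origin. Motzkin's example is a pair of skew circuits. We show that every example must contain such a pair.

\begin{THM}\label{thm-hyperplanes}
Let $m\ge2$ and let $U$ be a set of $n$ non-zero, pairwise non-proportional vectors spanning $\R^m$. Suppose that no two circuits of $U$ are skew. Then $U$ has at least $n/2^m$ ordinary hyperplanes, and in particular at least one. Moreover, if $u\in U$ and $U\setminus\{u\}$ spans $\R^m$, then some ordinary hyperplane does not contain $u$.
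\end{THM}

Two subspaces of dimension greater than $m/2$ always meet, which gives the following corollary. The number $\lfloor (k+3)/2\rfloor$ in it cannot be lowered for any $k\ge3$ (see Appendix~\ref{sec-limits}).

\begin{cor}\label{cor-half}
Let $k\ge2$ and let $V\subset\R^k$ be a finite set that is not contained in an affine hyperplane. If every $\lfloor (k+3)/2\rfloor$ points of $V$ are affinely independent, then some affine hyperplane contains exactly $k$ points of $V$ and is spanned by them.
\end{cor}

\subsection{Related Work}

The two previous results on Conjecture~\ref{conj-WW} are as follows.

\begin{thm}[\cite{WW88}]
A finite set in $\R^2$ that is not contained in a conic has an ordinary conic.
\end{thm}

\begin{thm}[\cite{CZ22}]
A sufficiently large finite set in $\R^2$ that is not contained in a cubic has an ordinary cubic.
\end{thm}

Other proofs for conics were given by Czapli\'nski et al.\ \cite{CDF16} and by Boys, Valculescu and de Zeeuw \cite{BVZ16}. The latter paper also counts ordinary conics, with bounds stronger than the count in Theorem~\ref{thm-curves}. For general $d$, Huicochea \cite{Hui} proved a relaxed form of the conjecture for large sets, in which the curve is determined by $V$ but may contain about $3d^2/2$ of its points. The Veronese map is a standard tool in this line of work.

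In higher dimensions, Motzkin \cite{Mot51} and Hansen \cite{Han65} proved that there is always a spanned hyperplane in which all points but one lie in a flat of codimension two. That flat may contain many points, so this does not give an ordinary hyperplane in our sense. Ordinary hyperplanes in $\R^k$ have been studied under the assumption that every $k$ points are affinely independent \cite{BM17}, in which case they can be found by projecting to the plane. Corollary~\ref{cor-half} needs only about half as much independence. The Veronese images of a planar set are far from satisfying either assumption when $d$ is large. They lie in a space of dimension about $d^2/2$, and $d+2$ of them may already be dependent.

Matroids without two skew circuits appear in the work of Oxley and Pfeil \cite{OP22}, as the duals of what they call unbreakable matroids.

\subsection{Overview of the proof}

Our argument resembles the way Dvir and Gopi \cite{DG15} find a low degree polynomial vanishing on a set with many rich lines. They note that the degree $d$ Veronese embedding maps $d+2$ collinear points to a circuit. They then apply a Sylvester--Gallai type tool, the rank bound for design matrices \cite{BDWY11,DSW14}, to these local dependencies and conclude that the whole image lies in a hyperplane.

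The contrapositive of Conjecture~\ref{conj-WW} has the same form. If no curve is ordinary, then every curve determined by $V$ contributes a dependency among the Veronese images, and the goal is to put all the images in a hyperplane. There are two differences. First, the dependencies need not come from lines. For $d=3$, the nine intersection points of two cubics also give a circuit, and more types appear as $d$ grows. Second, the rank bound for design matrices holds over $\C$, where our theorem is false, so the passage from local to global needs another tool.

Lemma~\ref{lem-noskew} deals with the first difference. Two circuits that come from lines have intersecting spans, because any two lines in the projective plane meet. We show that the same is true of any two circuits. Let $a$ be the least degree of a curve $F=0$ containing one of them. Modulo multiples of $F$, the polynomials of degree at most $d$ vanishing on that circuit form a space of dimension at most $\binom{a-1}{2}$. The dependency on the other circuit shows that this is too small for the two spans to be skew.

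Theorem~\ref{thm-hyperplanes} takes the place of the rank bound. Its proof iterates the classical extremal argument of Motzkin \cite{Mot51}: fix a vector and pass to the spanned hyperplane closest to it. The vectors discarded in this step have a constant weak sign on all hyperplanes considered later. The new feature is that later minimizations run only over hyperplanes that avoid every discarded vector. The absence of skew circuits shows that such hyperplanes exist, and the sign condition shows that the extremal argument stays among them.

\subsection{Application: Ordinary spheres}

By inversion, Theorem~\ref{thm-SG} has a counterpart for circles. Inversion does not give one for spheres in $\R^3$, since ordinary planes need not exist. The results on ordinary spheres that we know of assume that no four points lie on a circle \cite{PS10,LS21}. For existence, Theorem~\ref{thm-hyperplanes} removes this assumption.

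\begin{THM}\label{thm-spheres}
Let $V\subset\R^3$ be a finite set that is contained in no plane and in no sphere. Then there is a sphere that contains exactly four points of $V$, and these four points are not coplanar.
\end{THM}

\subsection{Organization}

Section~\ref{sec-prelim} collects basic facts about circuits and the Veronese embedding. Section~\ref{sec-curves} derives Theorem~\ref{thm-curves} from Theorem~\ref{thm-hyperplanes}, which is proved independently in Section~\ref{sec-hyperplanes}. Theorem~\ref{thm-spheres} is proved in Section~\ref{sec-spheres}. Appendix~\ref{sec-limits} gives examples showing the limits of these results.

\section{Preliminaries}\label{sec-prelim}

For a set $S$ of vectors we write $\rank(S)=\dim\spn(S)$. We denote by $P_j$ the space of polynomials in $\R[x,y]$ of degree at most $j$, with $P_j=\{0\}$ for $j<0$, and we put $\m(j)=\dim P_j$. Thus $\m(j)=(j+1)(j+2)/2$ for all $j\ge-2$. For a finite set $Z\subset\R^2$, let $I_j(Z)$ be the space of polynomials in $P_j$ that vanish on $Z$, and let
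$$h_Z(j)=\m(j)-\dim I_j(Z).$$
This is the dimension of the space of functions on $Z$ obtained by restricting $P_j$, so it is non-decreasing in $j$.

\subsection{Circuits}

Every finite dependent set of vectors contains a circuit. If $C=\{c_1,\ldots,c_k\}$ is a circuit, then $\rank(C)=k-1$. Hence there is a relation $\sum_i\alpha_ic_i=0$ that is unique up to scaling, and by minimality all of its coefficients are non-zero.

\subsection{The Veronese embedding}

Fix $d\ge1$. Let $\phi:\R^2\to\R^{\m(d)}$ be the map
$$\phi(x,y)=(x^iy^j)_{i+j\le d}.$$
Since $1,x,y$ are among the coordinates, distinct points have non-zero and non-proportional images. We identify a polynomial $g\in P_d$ with the linear functional on $\R^{\m(d)}$ whose value at $\phi(p)$ is $g(p)$. Under this identification, $I_d(Z)$ is the annihilator of $\spn\,\phi(Z)$.

\begin{claim}\label{cla-dictionary}
Let $V,Z,Z'\subset\R^2$ be finite sets.
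\begin{enumerate}
\item $\phi(V)$ spans $\R^{\m(d)}$ if and only if $V$ lies on no curve of degree $d$.
\item In that case, distinct ordinary hyperplanes for $\phi(V)$ give distinct ordinary curves for $V$.
\item The spans of $\phi(Z)$ and $\phi(Z')$ meet only at the origin if and only if $I_d(Z)+I_d(Z')=P_d$.
\end{enumerate}
\end{claim}
\begin{proof}
Items (1) and (3) follow by taking annihilators. For (2), let the kernel of $f\in P_d$ be an ordinary hyperplane and let $W$ be the set of zeros of $f$ in $V$. Then $|W|=\m(d)-1=d(d+3)/2$. Since $\phi(W)$ spans the hyperplane, $I_d(W)$ consists of the scalar multiples of $f$, and $W$ determines the hyperplane.
\end{proof}

\subsection{An inequality for circuits}

We call $Z\subset\R^2$ a {\em $d$-circuit} if $\phi(Z)$ is a circuit. In this case $|Z|\ge3$ and $h_Z(d)=|Z|-1$, and there are non-zero real numbers $\alpha_p$ such that
\begin{equation}\label{eq-dependency}
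\sum_{p\in Z}\alpha_p\,g(p)=0\qquad\text{for all } g\in P_d.
\end{equation}
The next inequality is standard for sets with the Cayley--Bacharach property (see \cite{GKR93}).

\begin{lem}\label{lem-CB}
If $Z$ is a $d$-circuit and $0\le a\le d$, then $h_Z(a)+h_Z(d-a)\le|Z|$.
\end{lem}
\begin{proof}
The bilinear form $(u,v)\mapsto\sum_p\alpha_pu(p)v(p)$ on $\R^Z$ is non-degenerate, because no $\alpha_p$ is zero. By Eq.~(\ref{eq-dependency}), the restrictions of $P_a$ and $P_{d-a}$ to $Z$ are orthogonal under this form. So their dimensions add up to at most $|Z|$.
\end{proof}

\section{Proof of Theorem~\ref{thm-curves}}\label{sec-curves}

The only property of the plane that we need is the following.

\begin{lem}\label{lem-noskew}
If $Z,Z'\subset\R^2$ are $d$-circuits, then $\phi(Z)$ and $\phi(Z')$ are not skew.
\end{lem}

To prove it, we first show that few polynomials vanish on a circuit, apart from the multiples of one of lowest degree.

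\begin{claim}\label{cla-few}
Let $Z$ be a $d$-circuit and let $F$ be a non-zero polynomial of least degree vanishing on $Z$. Suppose that $a=\deg F$ is at most $d$. Then $F\cdot P_{d-a}$ has codimension at most $\m(a-3)$ in $I_d(Z)$.
\end{claim}
\begin{proof}
We will construct a linear map $\psi:I_d(Z)\to P_{a-3}$ whose kernel is contained in $F\cdot P_{d-a}$. Write the points of $Z$ as $p=(s_p,t_p)$. After a linear change of coordinates, we may assume that the numbers $s_p$ are distinct and that $y^a$ has a non-zero coefficient in $F$. Let $\alpha_p$ be as in Eq.~(\ref{eq-dependency}).

For $g\in\R[x,y]$, define two polynomials in the four variables $x,y,s,t$ by
$$g_1=\frac{g(x,y)-g(s,y)}{x-s},\qquad g_2=\frac{g(s,y)-g(s,t)}{y-t}.$$
They have total degree at most $\deg g-1$, and
\begin{equation}\label{eq-divided}
g(x,y)-g(s,t)=(x-s)g_1+(y-t)g_2.
\end{equation}
Define $F_1,F_2$ in the same way. For $g\in I_d(Z)$ put
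$$B_g=F_1g_2-F_2g_1,\qquad \psi(g)=\sum_{p\in Z}\alpha_p\,B_g(x,y,s_p,t_p).$$
The map $\psi$ is linear, and $B_g$ has total degree at most $a+d-2$. If $i+j\ge a-2$, then the coefficient of $x^iy^j$ in $B_g$ is a polynomial in $s,t$ of degree at most $d$. By Eq.~(\ref{eq-dependency}), the monomial $x^iy^j$ does not appear in $\psi(g)$. Hence $\psi(g)\in P_{a-3}$.

Now suppose that $\psi(g)=0$. Both $F$ and $g$ vanish at each $p\in Z$. Substituting $(s,t)=(s_p,t_p)$ in Eq.~(\ref{eq-divided}), for $F$ and for $g$, we find
$$(x-s_p)\,B_g(x,y,s_p,t_p)=F(x,y)\,\frac{g(s_p,y)}{y-t_p}-g(x,y)\,\frac{F(s_p,y)}{y-t_p},$$
where both fractions are polynomials in $y$. Let $\pi_p(x)=\prod_{q\in Z\setminus\{p\}}(x-s_q)$. Multiply the last identity by $\alpha_p\pi_p(x)$ and sum over $p$. The left side becomes $\psi(g)\prod_{q\in Z}(x-s_q)=0$. Therefore $F$ divides $gR$, where
$$R(x,y)=\sum_{p\in Z}\alpha_p\,\pi_p(x)\,\frac{F(s_p,y)}{y-t_p}.$$

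It remains to show that $F$ and $R$ have no common factor, since then $F$ divides $g$. Suppose that $F=T\tilde F$ and $R=T\tilde R$ with $T$ non-constant. By the minimality of $a$, there is a point $p\in Z$ with $\tilde F(p)\ne0$. Setting $x=s_p$ in the definition of $R$ gives
$$(y-t_p)\,R(s_p,y)=\alpha_p\,\pi_p(s_p)\,F(s_p,y).$$
The polynomial $F(s_p,y)$ is non-zero by our choice of coordinates, and so $T(s_p,y)$ is non-zero too. Cancelling it leaves
$$(y-t_p)\,\tilde R(s_p,y)=\alpha_p\,\pi_p(s_p)\,\tilde F(s_p,y).$$
At $y=t_p$ the left side is zero and the right side is not, which is a contradiction.
\end{proof}

\begin{rem}
Claim~\ref{cla-few} also follows from known results on Hilbert functions of points in the plane \cite{Dav85,EP90}. The polynomial $B_g$ is the classical Bezoutian, and $\psi$ is an explicit form of Serre duality on the curve $F=0$, whose arithmetic genus is $\m(a-3)$.
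\end{rem}

\begin{proof}[Proof of Lemma~\ref{lem-noskew}]
Suppose that the two circuits are skew, so that $I_d(Z)+I_d(Z')=P_d$ by Claim~\ref{cla-dictionary}. Let $a$ be the least degree of a non-zero polynomial $F$ that vanishes on all of $Z$ or on all of $Z'$. By symmetry we may assume that $F$ vanishes on $Z$. The spaces $I_d(Z)$ and $I_d(Z')$ are not both zero, so $1\le a\le d$.

Consider the restriction of $I_d(Z)$ to $Z'$. It equals the restriction of $P_d$, so its dimension is $|Z'|-1$. On the other hand, the restriction of $F\cdot P_{d-a}$ to $Z'$ has dimension at most $h_{Z'}(d-a)$. Applying Claim~\ref{cla-few} to $Z$ and then Lemma~\ref{lem-CB} to $Z'$, we get
$$|Z'|-1\le h_{Z'}(d-a)+\m(a-3)\le|Z'|-h_{Z'}(a)+\m(a-3).$$
That is,
\begin{equation}\label{eq-small}
h_{Z'}(a)\le\m(a-3)+1.
\end{equation}
If $a=1$, this says that $h_{Z'}(1)\le1$, which is false because $Z'$ has more than one point. If $a\ge2$, we use the fact that no non-zero polynomial of degree at most $a-1$ vanishes on $Z'$. This gives
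$$h_{Z'}(a)\ge h_{Z'}(a-1)=\m(a-1)=\m(a-3)+2a-1\ge\m(a-3)+3,$$
which again contradicts Eq.~(\ref{eq-small}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-curves}]
The set $U=\phi(V)$ consists of $n$ non-zero, pairwise non-proportional vectors. It spans $\R^{\m(d)}$ by Claim~\ref{cla-dictionary}, and no two of its circuits are skew by Lemma~\ref{lem-noskew}. Theorem~\ref{thm-hyperplanes} gives at least $n/2^{\m(d)}$ ordinary hyperplanes, and Claim~\ref{cla-dictionary} turns them into as many ordinary curves.
\end{proof}

\section{Proof of Theorem~\ref{thm-hyperplanes}}\label{sec-hyperplanes}

Throughout this section $U$ is as in Theorem~\ref{thm-hyperplanes}. Fix a vector $z\in\R^m$ that lies on none of the finitely many hyperplanes spanned by vectors of $U$. Each of these hyperplanes is then the kernel of a unique linear functional $f$ with $f(z)=1$. Let $\cH$ be the finite set of these functionals.

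We build an ordinary hyperplane in stages. At each stage, a set $J$ holds the vectors already chosen to lie on it, a set $A$ holds the vectors still available, and all other vectors have been discarded.

\begin{define}[Splitting]
A {\em splitting} is a pair $(J,A)$ of disjoint subsets of $U$ such that $J$ is independent and $\R^m=\spn(J)\oplus\spn(A)$. The vectors of $U\setminus(J\cup A)$ are called {\em discarded}. We write $\cH(J,A)$ for the set of $f\in\cH$ that vanish on $J$ and whose kernel is spanned by vectors of $J\cup A$. A functional in $\cH(J,A)$ is {\em strict} if it is non-zero on every discarded vector. The splitting is {\em good} if
\begin{enumerate}
\item the set $A$ is linearly dependent, and
\item $f(u)\,g(u)\ge0$ for every discarded vector $u$ and all $f,g\in\cH(J,A)$.
\end{enumerate}
\end{define}

We will use the following description of $\cH(J,A)$. A linear functional $f$ with $f(z)=1$ that vanishes on $J$ cannot vanish on all of $A$. Such an $f$ belongs to $\cH(J,A)$ if and only if
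\begin{equation}\label{eq-rank}
\rank(A\cap\ker f)=\rank(A)-1.
\end{equation}

The assumption on circuits is used only in the next lemma.

\begin{lem}\label{lem-strict}
If $(J,A)$ is a good splitting, then $\cH(J,A)$ contains a strict functional.
\end{lem}
\begin{proof}
Choose a circuit $C=\{c_1,\ldots,c_k\}\subset A$, with relation $\sum_i\alpha_ic_i=0$. Choose an independent set $S\subset A$ with $\spn(A)=\spn(S)\oplus\spn(C)$, and let $W=\spn(J\cup S)$. Then $\R^m=W\oplus\spn(C)$, so every $v\in\R^m$ can be written as
$$v=w+\sum_{i=1}^k t_i(v)\,\alpha_ic_i,\qquad w\in W.$$
The numbers $t_i(v)$ are unique up to adding the same constant to all of them. Hence, for $i\ne j$, the difference $t_j-t_i$ is a well defined non-zero linear functional. Its kernel is spanned by the $m-1$ independent vectors of $J\cup S\cup(C\setminus\{c_i,c_j\})$. By the choice of $z$, the numbers $t_i(z)$ are distinct, and we relabel $C$ so that $t_1(z)<\cdots<t_k(z)$. For $i<j$ we then have
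$$f_{i,j}=\frac{t_j-t_i}{t_j(z)-t_i(z)}\in\cH(J,A),$$
and the denominator is positive.

We claim that $f_{1,k}$ is strict. Let $u$ be a discarded vector. Since the splitting is good, the numbers $f_{i,i+1}(u)$ are all non-negative or all non-positive. So the sequence $t_1(u),\ldots,t_k(u)$ is monotone. If $f_{1,k}(u)=0$, then its first and last terms agree, so it is constant and $u\in W$. As $u\notin J\cup S$, the set $J\cup S\cup\{u\}$ is then dependent and contains a circuit. This circuit lies in $W$ and is therefore skew to $C$, contrary to our assumption on $U$.
\end{proof}

We next describe one stage of the construction.

\begin{lem}\label{lem-step}
Let $(J,A)$ be a good splitting and let $p\in A$. Suppose that $f$ minimizes $|f(p)|$ among the strict functionals in $\cH(J,A)$ that are non-zero at $p$. Let $A'=A\cap\ker f$.
\begin{enumerate}
\item If $A'$ is independent, then $\ker f$ is an ordinary hyperplane.
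\item If $A'$ is dependent, then $(J\cup\{p\},A')$ is a good splitting.
\end{enumerate}
\end{lem}
\begin{proof}
Since $f$ is strict, $U\cap\ker f=J\cup A'$, and this set spans $\ker f$. If $A'$ is independent, then so is $J\cup A'$. This proves (1).

Suppose that $A'$ is dependent and put $J'=J\cup\{p\}$. By Eq.~(\ref{eq-rank}) and the fact that $f(p)\ne0$, we have $\spn(A)=\spn(\{p\})\oplus\spn(A')$. So $(J',A')$ is a splitting. By definition $\cH(J',A')\subset\cH(J,A)$, and so the sign condition still holds for the vectors discarded in $(J,A)$.

Let $q\in A\setminus(A'\cup\{p\})$ be a newly discarded vector. Then $f(q)\ne0$, and it is enough to show that $f(q)g(q)\ge0$ for every $g\in\cH(J',A')$. Suppose instead that $f(q)g(q)<0$. Then there is $0<\lambda<1$ such that
$$h=(1-\lambda)f+\lambda g$$
vanishes at $q$.

We check that $h\in\cH(J,A)$. Clearly $h(z)=1$ and $h$ vanishes on $J$. It also vanishes on $A''=A'\cap\ker g$, which has rank $\rank(A)-2$ by two applications of Eq.~(\ref{eq-rank}). The vector $q$ is outside $\spn(A'')$, because $f$ vanishes on $A''$ and not at $q$. So $h$ vanishes on the subset $A''\cup\{q\}$ of $A$, whose rank is $\rank(A)-1$, as required.

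The functional $h$ is also strict. Indeed, if $u$ is discarded in $(J,A)$, then $f(u)\ne0$ and $f(u)g(u)\ge0$, so $h(u)\ne0$. Finally $g(p)=0$, which gives
$$0<|h(p)|=(1-\lambda)|f(p)|<|f(p)|.$$
This contradicts the choice of $f$.
\end{proof}

\begin{cor}\label{cor-finish}
For every good splitting $(J,A)$, there is an ordinary hyperplane that contains $J$ and contains no discarded vector.
\end{cor}
\begin{proof}
We use induction on $|A|$. Lemma~\ref{lem-strict} gives a strict functional, which must be non-zero at some $p\in A$. Since $\cH$ is finite, a minimizer $f$ as in Lemma~\ref{lem-step} exists. In case (1) of that lemma we take $\ker f$. In case (2) we apply the induction hypothesis to $(J\cup\{p\},A')$. Here $|A'|<|A|$, and every vector that was discarded remains discarded.
\end{proof}

Applied to $(\emptyset,U)$, the corollary already gives an ordinary hyperplane when $U$ is dependent. To count ordinary hyperplanes we assign one to each vector of $U$, as Kelly and Moser \cite{KM58} do for lines.

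\begin{proof}[Proof of Theorem~\ref{thm-hyperplanes}]
If $U$ is independent, then $n=m$, each of the $m$ spanned hyperplanes is ordinary, and the `moreover' part is vacuous. So assume that $U$ is dependent. Then $(\emptyset,U)$ is a good splitting with no discarded vectors, and every functional in $\cH(\emptyset,U)=\cH$ is strict.

Each $p\in U$ belongs to a basis inside $U$, so some functional in $\cH$ is non-zero at $p$. Among these, choose one with the smallest absolute value at $p$ and call it $f_p$. By Lemma~\ref{lem-step} and Corollary~\ref{cor-finish}, either $\ker f_p$ is ordinary or $p$ lies on an ordinary hyperplane.

\begin{claim}\label{cla-attached}
For each $f\in\cH$, there are at most $2^{m-1}$ vectors $p\in U$ with $f_p=f$.
\end{claim}
\begin{proof}
Let $b_1,\ldots,b_{m-1}\in U$ be a basis of $\ker f$. Let $e_1,\ldots,e_{m-1},f$ be the basis of functionals dual to $b_1,\ldots,b_{m-1},z$. For $p$ with $f_p=f$, put $\sigma_i(p)=e_i(p)/f(p)$. This number is non-zero, since otherwise $z$ would lie on the hyperplane spanned by $p$ and the vectors $b_j$ with $j\ne i$. We show that the signs of $\sigma_1(p),\ldots,\sigma_{m-1}(p)$ determine $p$.

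Suppose that $f_p=f_q=f$ and that $p\ne q$ have the same signs. Since $p$ and $q$ are not proportional, $\sigma_i(p)\ne\sigma_i(q)$ for some $i$. By symmetry we may assume that $0<\sigma_i(p)/\sigma_i(q)<1$. The functional $g=f-e_i/\sigma_i(q)$ has $g(z)=1$, and it vanishes on the $m-1$ independent vectors $q$ and $b_j$, $j\ne i$. So $g\in\cH$. But
$$g(p)=f(p)\left(1-\frac{\sigma_i(p)}{\sigma_i(q)}\right)$$
is non-zero and smaller than $f(p)$ in absolute value. This contradicts $f_p=f$.
\end{proof}

An ordinary hyperplane contains $m-1$ vectors of $U$, and it equals $\ker f_p$ for at most $2^{m-1}$ vectors $p$. Hence the number of ordinary hyperplanes is at least $n/(2^{m-1}+m-1)\ge n/2^m$.

For the `moreover' part, suppose that $A=U\setminus\{u\}$ spans $\R^m$. If $A$ is a basis, pick $b\in A$ that has a non-zero coefficient in the expansion of $u$. Then $A\setminus\{b\}$ spans an ordinary hyperplane that misses $u$. If $A$ is dependent, we use our freedom in choosing $z$. Take $z$ so close to $u$ that the two lie on the same side of every spanned hyperplane not containing $u$. Then $f(u)\ge0$ for all $f\in\cH$, so $(\emptyset,A)$ is a good splitting in which $u$ is discarded. Corollary~\ref{cor-finish} gives the required hyperplane.
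\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-half}]
Let $U=\{(1,v)\,|\,v\in V\}$, which spans $\R^{k+1}$. Every circuit of $U$ has rank at least $\lfloor(k+3)/2\rfloor>(k+1)/2$. So no two circuits are skew, and Theorem~\ref{thm-hyperplanes} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm-spheres}}\label{sec-spheres}

For $v\in\R^3$ let $\theta(v)=(1,v,|v|^2)\in\R^5$. Let $u=(0,0,0,0,1)$ and $U=\theta(V)\cup\{u\}$. The vectors of $U$ are non-zero and pairwise non-proportional. A linear functional on $\R^5$ takes a value of the form
$$c_0+\langle b,v\rangle+c_4|v|^2$$
at $\theta(v)$, and the value $c_4$ at $u$. If the functional is non-zero, then the zeros of this expression are contained in a plane or a sphere. By our assumption on $V$, the set $\theta(V)$ therefore spans $\R^5$.

The quadratic form $Q=x_1^2+x_2^2+x_3^2-x_0x_4$ vanishes on $U$. It has signature $(4,1)$, so it does not vanish identically on any two-dimensional subspace. A non-zero binary quadratic form vanishes on at most two lines through the origin, so any three vectors of $U$ are independent. Every circuit of $U$ thus has rank at least three, and no two of them can be skew in $\R^5$.

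By Theorem~\ref{thm-hyperplanes}, there is an ordinary hyperplane that does not contain $u$. Its equation has $c_4\ne0$ and is satisfied by exactly four points of $V$, so it defines a sphere through exactly these four points. If they were coplanar, their images would also lie on a second hyperplane, one with $c_4=0$. This is impossible because the images are independent.
\qed

\appendix

\section{Limits of the results and the number of ordinary curves}\label{sec-limits}

The first two examples rest on the following form of Motzkin's observation.

\begin{claim}\label{cla-sum}
Suppose that $\R^m=\spn(U_1)\oplus\spn(U_2)$, where $U_1$ and $U_2$ are finite dependent sets. Then $U_1\cup U_2$ has no ordinary hyperplane.
\end{claim}
\begin{proof}
A spanned hyperplane is the direct sum of a subspace of $\spn(U_1)$ and a subspace of $\spn(U_2)$. Only one of these two subspaces can be proper, so the hyperplane contains all of $U_1$ or all of $U_2$.
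\end{proof}

\paragraph*{Corollary~\ref{cor-half} is sharp}
Let $k\ge3$ and $j=\lfloor(k+1)/2\rfloor$. Write $\R^{k+1}$ as a direct sum of subspaces of dimensions $j$ and $k+1-j$, and choose a spanning circuit in each. Every $j$ of the resulting vectors are independent, and by Claim~\ref{cla-sum} there is no ordinary hyperplane. Rescaling the vectors into a generic affine hyperplane gives the required point set in $\R^k$.

\paragraph*{Surfaces in $\R^3$}
Take two skew lines in $\R^3$ with $d+2$ points on each. In suitable homogeneous coordinates the lines are $x_0=x_1=0$ and $x_2=x_3=0$. Their images under the degree $d$ Veronese embedding of $\R^3$ are then supported on disjoint sets of monomials, so the points give two skew circuits. Add further points one at a time, each with its image outside the span of the previous images, until the images span the whole space. The resulting set lies on no surface of degree $d$. By Claim~\ref{cla-sum}, it has no ordinary surface of degree $d$.

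\paragraph*{The number of ordinary curves}
Let $L\subset\R^2$ be a line, and let $B$ be a set of $\m(d-1)$ points outside $L$ with $I_{d-1}(B)=\{0\}$. Let $V$ consist of $B$ and at least $d+2$ points of $L$, with $|V|=n$. A polynomial in $I_d(V)$ is the equation of $L$ times a polynomial in $I_{d-1}(B)$, so $V$ lies on no curve of degree $d$. The points on an ordinary curve have independent Veronese images, so the curve does not contain $L$ and meets it in at most $d$ points. Since $d(d+3)/2=\m(d-1)+d$, it must contain all of $B$ and exactly $d$ points of $V\cap L$. Thus $V$ has at most $\binom{n}{d}$ ordinary curves.

We expect this example to have the smallest possible order. The next statement would strengthen the count in Theorem~\ref{thm-curves}, and we leave it open.

\begin{conjecture}
For every $d\ge1$ there is $c'_d>0$ such that every set of $n$ points in $\R^2$ that is not contained in a curve of degree $d$ has at least $c'_d\cdot n^d$ ordinary curves of degree $d$.
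\end{conjecture}

\end{document}
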